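\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\one{\mathbf{1}}
\def\op{\mathbf{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\clip}{clip}

\begin{document}
\title[The homological waist of the torus]{Interlevel persistence in two parameters and the homological waist of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of bars in a level set barcode that contain a given value is the total Betti number of the corresponding fiber. Gromov's homological waist problem asks how small the largest such Betti number can be made by varying the map, for maps to $\R^q$ as well as to $\R$. For the $d$-torus, linear projections suggest the lower bound $2^{d-q}$. This bound is correct when $q=1$. We prove that it is false for every $q\geq 2$, even up to a factor depending on $q$: there are piecewise linear maps $T^d\to\R^2$ all of whose fibers have total rational Betti number $O(2^d d^{-1/6}\log d)$. The example is first built algebraically, from two-parameter versions of the elementary summands of filtered cospans. We then show that such algebraic data can be realized by maps defined on tori.
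\end{abstract}
\maketitle

\section{Introduction}

Interlevel persistence organizes the homologies of the level sets of a well-behaved function $f\co X\to\R$ into a barcode \cite{CDM}, in such a way that the number of bars containing $t$ is the total Betti number of $f^{-1}(t)$. Usher \cite{U} shows that this barcode can be extracted from a single chain-level object, a filtered cospan, which splits into elementary summands. When $X$ is a closed manifold, the summands that give closed and open bars account for the homology of $X$, and those that give half-open bars contribute nothing to it. So the number of closed and open bars does not depend on $f$. Their positions do, and one can ask how much overlap is forced by the topology of $X$.

This question still makes sense for maps to $\R^q$, where no barcode is available. Write $b(Z;\kappa)$ for the total dimension of the \v{C}ech cohomology of a compact space $Z$ over a field $\kappa$, and put $b(Z)=b(Z;\Q)$. The problem of bounding $\sup_y b(f^{-1}(y);\kappa)$ from below, for all maps $f$ from a given space to a $q$-dimensional target, was introduced by Gromov \cite{Gr09},\cite{Gr10} as a homological counterpart to his waist inequality; see \cite{Gu} for a survey. Its basic test case is the torus $T^d$. The fibers of a coordinate projection $T^d\to T^q$ have total Betti number $2^{d-q}$, and the natural question is whether these maps are optimal, either exactly or up to a factor that depends only on $q$.

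For one parameter they are exactly optimal.

\begin{theorem}\label{oneparam}
Let $\kappa$ be a field and $d\geq 1$. Every continuous map from $T^d$ to $\R$ or to $S^1$ has a fiber $Z$ with $b(Z;\kappa)\geq 2^{d-1}$.
\end{theorem}

Our main result is that no inequality of this kind survives the passage to two parameters.

\begin{theorem}\label{main}
There is a constant $C$ such that, for every $d\geq 2$, there is a piecewise linear map $f\co T^d\to\R^2$ with
\[ b(f^{-1}(y))\leq C\,\frac{\log d}{d^{1/6}}\,2^d\qquad\mbox{for all }y\in\R^2.\]
\end{theorem}

\begin{cor}\label{higher}
For each $q\geq 2$ there is a constant $C_q$ such that, for all $d\geq q$, some piecewise linear map $T^d\to\R^q$ has all of its fibers of total rational Betti number at most $C_q\,(d^{-1/6}\log d)^{\lfloor q/2\rfloor}\,2^d$. Thus a lower bound of the form $\sup_y b(f^{-1}(y))\geq c_q2^d$ with $c_q>0$, valid for all $d$ and all $f\co T^d\to\R^q$, exists for $q=1$ and for no larger $q$.
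\end{cor}

\begin{proof}
Split $T^d$ into $\lfloor q/2\rfloor$ factors whose dimensions differ by at most one, and take the product of the maps from Theorem \ref{main}.
\end{proof}

The target $\R^q$ can be replaced here by any piecewise linear $q$-manifold, for instance $T^q$. For $q\geq 8$ and large $d$, the \emph{total} Betti number of each of our fibers is smaller than the \emph{middle} Betti number of $T^{d-q}$. So the degree-by-degree version of the inequality, with lower bound $\binom{d-q}{k}$ in degree $k$, fails as well.

\subsection{Earlier work}

The lower bounds for tori in \cite{Gr09},\cite{Gr10},\cite{Al} concern the rank of the restriction map from $H^*(T^d)$ to the cohomology of a fiber. Gromov proved that for $q=1$ and $k<d/2$ some fiber has rank at least $(1-\frac{2k}{d})\binom{d}{k}$ in degree $k$, and that for general $q$ some fiber has total rank at least $2^{\lfloor d/(q+1)\rfloor}$. Alagalingam \cite{Al} obtained the sharp bound $d-q$ in degree one, so in that degree projections are optimal for every $q$. For hyperbolic manifolds, Avramidi and Delzant \cite{AD} bound the number of cells of a fiber from below.

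When $q=2$ it is easy to make the rank of the restriction map small. A $d$-dimensional complex is covered by three open sets of homotopy dimension at most $d/3$, a device familiar from the theory of Urysohn width \cite{Gr88}, and one can map to the nerve of this cover. But this gives no control on the cohomology of the fibers that does not come from $T^d$. The difficulty in Theorem \ref{main} lies in removing that cohomology from all fibers at once.

Our algebraic starting point is due to Iyengar and Walker \cite{IW}. They used the fact that, in characteristic zero, multiplication by a symplectic form on an exterior algebra has small kernel and cokernel, in order to build free complexes of unexpectedly small rank. Other borrowed ideas are credited where they are used.

\subsection{Plan of the paper, and further remarks}

Section \ref{diagsect} sets up a category of diagrams of chain complexes over a rectangular grid. These take over, for two parameters and over the group ring, the role that filtered cospans play for one. Section \ref{onesect} contains the short proof of Theorem \ref{oneparam}. The proof of Theorem \ref{main} then has three stages:
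\begin{itemize}
\item[(i)] We construct a planar diagram with small stalks whose global homology is that of a torus, together with a morphism to it from the diagram of an actual map (Proposition \ref{algex}).
\item[(ii)] We show that any diagram receiving such a morphism is realized, after stabilization and up to a small error, by a map on a polyhedron homotopy equivalent to a torus (Proposition \ref{realize}).
\item[(iii)] We show that a map on such a polyhedron can be traded, after further stabilization, for a map on a torus (Proposition \ref{totorus}).
\end{itemize}
The last two statements are general. They reduce the construction of maps of tori with small fibers to a problem in homological algebra.

We do not claim that the exponent $1/6$ is optimal, and our maps are piecewise linear rather than generic smooth maps. Rational coefficients are essential to the method. For a given $d$ the bound in Theorem \ref{main} also holds over $\mathbb{F}_p$ for all but finitely many $p$, since the fibers have finitely many homeomorphism types. We do not know what happens for fixed $p$ as $d\to\infty$. In characteristic two, VandeBogert \cite{VB} has shown that complexes as small as those of \cite{IW} do not exist, so the answer may well be different there.

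Throughout we use the standard estimates
\begin{equation}\label{binom}
\binom{n}{i}\leq \frac{2^n}{\sqrt n},\qquad \sum_{i\leq(\frac12-\delta)n}\binom{n}{i}\leq e^{-2\delta^2n}\,2^n\quad(\delta\geq 0),
\end{equation}
and we abbreviate ``piecewise linear'' to PL.

\section{The category of diagrams over a grid}\label{diagsect}

Let $R=\Q[\Z^D]$ for some $D\geq 0$. We work in the derived category of chain complexes of $R$-modules, and $\Sigma$ denotes the shift that raises degrees by one. A complex is \textbf{finite}, and \textbf{lies in degrees} $[a,b]$, if it is isomorphic to a complex of finitely generated free modules concentrated in those degrees. The \textbf{size} of a finite complex $U$ is
\[ \|U\|=\dim_{\Q}H_*(U\otimes^{L}_R\Q).\]
Size is subadditive in distinguished triangles. Undecorated tensor products are over $\Q$. If $U$ and $U'$ are complexes over two such rings $R$ and $R'$, then $U\otimes U'$ is a complex over $R\otimes R'$ of size $\|U\|\|U'\|$.

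We write $K_D$ for the rational cellular chain complex of the universal cover of $T^D$, using the product cell structure with $2^D$ cells. It is a free resolution of $\Q$ with $\|K_D\|=2^D$, and we identify any other free resolution of $\Q$ with it.

An \textbf{iterated extension} of a collection of objects is a member of the smallest isomorphism-closed class that contains these objects and $0$, and that contains the middle term of a distinguished triangle whenever it contains the outer terms.

\subsection{Diagrams}

A \textbf{grid} $Y$ is a nondegenerate compact interval with integer endpoints, or a product of two such intervals, divided into unit cubes. Its cells are always taken to be closed.

\begin{dfn}
A \textbf{diagram} $\mc A$ over $Y$ assigns a complex of $R$-modules $\mc A(\sigma)$, called a stalk, to each cell $\sigma$, and assigns functorially a chain map $\mc A(\sigma)\to\mc A(\tau)$ to each face $\tau\subset\sigma$. We require all stalks to be finite, and put $\|\mc A\|=\max_\sigma\|\mc A(\sigma)\|$. We denote by $\Gamma\mc A$ the total complex of $\bigoplus_\sigma\Sigma^{\dim\sigma}\mc A(\sigma)$, formed using the cellular boundary of $Y$.
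\end{dfn}

Diagrams are thus complexes of cellular cosheaves, as in \cite{Cu}. Morphisms are taken in their derived category, on which $\Gamma$ is an exact functor. A morphism $g$ is a \textbf{$\Gamma$-equivalence} if $\Gamma g$ is an isomorphism. A diagram over a subgrid of $Y$ will be extended by zero to $Y$. Diagrams over two intervals have an external product, which satisfies $\Gamma(\mc A\boxtimes\mc B)=\Gamma\mc A\otimes\Gamma\mc B$.

For a subcomplex $Z\subset Y$, let $\one_Z$ be the diagram over $\Q$ with stalk $\Q$ on the cells of $Z$, identity maps between these, and stalk $0$ elsewhere. If $Z\subset Z'$ then $\one_Z\subset\one_{Z'}$. Since $\Gamma\one_Z$ is the cellular chain complex of $Z$, we identify it with $\Q$ when $Z$ is contractible. For a cell $\sigma$ the diagram $R\otimes\one_\sigma$ is projective, and
\begin{equation}\label{yoneda}
\Hom(\Sigma^pR\otimes\one_\sigma,\mc A)=H_p(\mc A(\sigma)).
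\end{equation}
For a one-dimensional grid $P$ put $\op_P=\Sigma^{-1}(\one_P/\one_{\partial P})$, so that $\Gamma\op_P\cong\Q$.

\begin{remark}
The diagrams $\one_P$ and $\op_P$ are the closed and the open bar on $P$. They are the level set data of the summands $(>_a^b)_0$ of \cite[Section 7.1]{U}, for the two possible orderings of $a$ and $b$. Parts (ii) and (iii) of the next lemma say that closed bars are easy to map into and open bars are easy to map out of.
\end{remark}

\begin{lemma}\label{basic} Let $\mc A$ be a diagram over $Y$ and let $U$ be a finite complex.
\begin{itemize}
\item[(i)] If the stalks of $\mc A$ lie in degrees $[a,b]$, then $\mc A$ is an iterated extension of diagrams $\Sigma^pR\otimes\one_\sigma$ with $a\leq p\leq b+2$.
\item[(ii)] $\Gamma\co\Hom(\mc A,U\otimes\one_Y)\to\Hom(\Gamma\mc A,U)$ is bijective.
\item[(iii)] If $\dim Y=1$, then $\Gamma\co\Hom(U\otimes\op_Y,\mc A)\to\Hom(U,\Gamma\mc A)$ is bijective.
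\end{itemize}
\end{lemma}

\begin{proof}
(i) The skeleta of $Y$ filter $\mc A$, and the subquotients are sums of the diagrams $\mc A(\sigma)\otimes(\one_\sigma/\one_{\partial\sigma})$. Each $\one_\sigma/\one_{\partial\sigma}$ has a resolution of length $\dim\sigma$ by sums of diagrams $\one_\tau$. This is clear for an edge, and follows for a square by taking products.

(ii) By (i) and the five lemma we may take $\mc A=\Sigma^pR\otimes\one_\sigma$. Both sides are then $H_p(U)$.

(iii) We may similarly take $U$ to be a shift of $R$. The incidence numbers give a resolution
\[ 0\to\bigoplus_{\dim\tau=0}\one_\tau\to\bigoplus_{\dim\sigma=1}\one_\sigma\to\one_Y/\one_{\partial Y}\to 0,\]
which yields a natural isomorphism $\Hom(\Sigma^pR\otimes\op_Y,\mc A)\cong H_p(\Gamma\mc A)$. By naturality this isomorphism sends $g$ to the value of $\Gamma g$ on a fixed nonzero element of $H_0(\Gamma\op_Y)=\Q$.
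\end{proof}

The next lemma lets us correct the global homology of a diagram, at a cost equal to the size of the discrepancy.

\begin{lemma}\label{correct}
Let $\mc A$ be a diagram over $Y$, let $V$ be a finite complex, and let $v\co V\to\Gamma\mc A$ be a morphism. There are a diagram $\mc A^v$ over $Y$, an identification $\Gamma\mc A^v\cong V$, and a morphism $\mc A^v\to\mc A$ inducing $v$, such that:
\begin{itemize}
\item[(i)] $\|\mc A^v\|\leq\|\mc A\|+\|\Cone(v)\|$.
\item[(ii)] If $\mc B$ is a diagram over $Y$, and $g\co\mc B\to\mc A$ and $w\co\Gamma\mc B\to V$ satisfy $\Gamma g=vw$, then some morphism $\mc B\to\mc A^v$ induces $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta\co\mc A\to\Gamma\mc A\otimes\one_Y$ correspond to the identity under Lemma \ref{basic}(ii). Define $\mc A^v$ as a homotopy pullback, by the distinguished triangle
\[ \mc A^v\longrightarrow\mc A\oplus(V\otimes\one_Y)\xrightarrow{(\eta,\,-v)}\Gamma\mc A\otimes\one_Y\longrightarrow\Sigma\mc A^v.\]
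As $\Gamma\eta$ is an isomorphism, so is $\Gamma\mc A^v\to V$. The cone of $\mc A^v\to\mc A$ is $\Cone(v)\otimes\one_Y$, which gives (i). In (ii), let $w'\co\mc B\to V\otimes\one_Y$ correspond to $w$. Then $\eta g=vw'$ by Lemma \ref{basic}(ii), so $(g,w')$ lifts to $\mc A^v$.
\end{proof}

\subsection{Models}

The diagrams of geometric origin arise as follows.

\begin{dfn}
A \textbf{model} over $Y$ is a finite polyhedral complex $X$, together with a contractible subcomplex $S(e)\subset Y$ for each closed cell $e$ of $X$, such that $S(e')\supset S(e)$ whenever $e'$ is a face of $e$. We call $S(e)$ the \textbf{support} of $e$. For a cell $\sigma$ of $Y$, we let $X(\sigma)$ be the subcomplex consisting of those $e$ with $\sigma\subset S(e)$. A map $f\co X\to Y$ is \textbf{subordinate} to the model if $f(e)\subset S(e)$ for all $e$.
\end{dfn}

A subdivision of a model is again a model, each new cell taking the support of the smallest old cell that contains it. The \textbf{total space} of a model is the polyhedron
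\[ \mathbb X=\bigcup_e e\times S(e)\subset X\times Y.\]
The projection $\mathbb X\to X$ has contractible fibers, so it is a homotopy equivalence. The fiber of the projection $\mathbb X\to Y$ over an interior point of $\sigma$ is $X(\sigma)$.

Suppose that $X$ is homotopy equivalent to $T^D$, and let $\tilde X(\sigma)$ be the preimage of $X(\sigma)$ in the universal cover $\tilde X$. We obtain a diagram $\mc C(X)$ with stalks $C_*(\tilde X(\sigma);\Q)$. It satisfies
\[ \|\mc C(X)\|=\max_\sigma b(X(\sigma)),\qquad \Gamma\mc C(X)=C_*(\tilde{\mathbb X};\Q)\cong C_*(\tilde X;\Q)\cong K_D.\]

\section{Real- and circle-valued functions}\label{onesect}

We prove Theorem \ref{oneparam} by Gromov's method of comparing the ideals associated to sublevel and superlevel sets \cite{Gr10}. The algebraic input is a linear form of the Harris--Kleitman correlation inequality \cite{Ha},\cite{Kl}. In this section $H=H^*(T^d;\kappa)$ is the exterior algebra on $x_1,\ldots,x_d$.

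\begin{lemma}\label{harris}
For graded ideals $I,J\subset H$ we have
\[ 2^d\dim H/(I+J)\geq\dim (H/I)\,\dim (H/J).\]
\end{lemma}

\begin{proof}
The graded tensor product $(H/I)\otimes_\kappa(H/J)$ is a module over the exterior algebra on the $d$ elements $x_i\otimes 1-1\otimes x_i$. Its quotient by these elements is $H/(I+J)$. By Nakayama's lemma it is generated by $\dim H/(I+J)$ elements over an algebra of dimension $2^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneparam}]
First let $f\co T^d\to\R$. Let $I_t$ and $J_t$ be the kernels of restriction to $\{f\leq t\}$ and to $\{f\geq t\}$, and let their codimensions be $2^d\alpha(t)$ and $2^d\beta(t)$. By the Mayer--Vietoris sequence, $b(f^{-1}(t);\kappa)$ is the sum of the dimensions of the kernel and the cokernel of
\[ H\to H^*(\{f\leq t\};\kappa)\oplus H^*(\{f\geq t\};\kappa).\]
The kernel is $I_t\cap J_t$, which has dimension $2^d(1-\alpha-\beta)+\dim H/(I_t+J_t)$. The cokernel contains a copy of $H/(I_t+J_t)$. So Lemma \ref{harris} gives
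\[ 2^{-d}\,b(f^{-1}(t);\kappa)\geq 1-\alpha-\beta+2\alpha\beta=\tfrac12+2\left(\alpha-\tfrac12\right)\left(\beta-\tfrac12\right).\]
By the continuity of \v{C}ech cohomology, there are real numbers $t_0,t_1$ with $\{\alpha\geq\frac12\}=[t_0,\infty)$ and $\{\beta\geq\frac12\}=(-\infty,t_1]$. If these rays meet, choose $t$ in both. If they do not, choose $t$ in neither. In each case the right-hand side is at least $\frac12$.

Now let $f\co T^d\to S^1$. A fiber of a lift of $f$ to a cover of $S^1$ is open and closed in a fiber of $f$, so we may replace $f$ by such a lift. This settles the case where $f$ is nullhomotopic. In the remaining case it lets us assume that $f$ pulls back the generator of $H^1(S^1;\Z)$ to a primitive class, say $x_1$. Then $x_1$ vanishes on the complement of any fiber $Z$. A class that vanishes on $Z$ vanishes near $Z$, so it annihilates $x_1$ and lies in $x_1H$. Hence restriction to $Z$ has rank at least $2^{d-1}$.
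\end{proof}

\section{A small diagram over the plane}\label{algsect}

In this section $n=3k+2$ is an even integer, and
\[ K=K_n,\qquad j=\left\lceil\tfrac14\log_2n\right\rceil,\qquad \ep=\frac{4j}{\sqrt n}.\]
We will work on $T^n\times T^n$, and the two factors will play different roles.

\subsection{The first factor}

Up to a small error, $K$ is a direct summand of a sum of small complexes.

\begin{lemma}\label{lef}
There are complexes $J,Q_1,\ldots,Q_N$ lying in degrees $[0,2n]$, and a morphism $v\co K\oplus J\to\bigoplus_iQ_i$, such that $\|\Cone(v)\|\leq\ep2^n$ and $\|Q_i\|\leq\ep2^n$ for all $i$.
\end{lemma}

\begin{proof}
Write $K=K_2^{\otimes n/2}$ and $R_2=\Q[\Z^2]$. Projection onto the top cell and inclusion of the vertex give chain maps $K_2\to\Sigma^2R_2\to\Sigma^2K_2$. For each $j$-element set $A$ of tensor factors, apply these maps in the factors that belong to $A$. This gives
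\[ K\to Q_A\to\Sigma^{2j}K,\qquad\|Q_A\|=2^{n-2j}\leq 2^n/\sqrt n.\]
Put $Q=\bigoplus_AQ_A$, let $s\co K\to Q$ and $s'\co Q\to\Sigma^{2j}K$ be the resulting maps, and let $a=s's$.

We estimate $\|\Cone(a)\|$ as in \cite{IW}. On $H_*(T^n;\Q)=H_*(T^2;\Q)^{\otimes n/2}$, let $\lambda_i$ be the operator of degree $-2$ that sends the fundamental class of the $i$th factor to the point class. The $\lambda_i$ commute and have square zero. So $a$ induces $\lambda^j/j!$, where $\lambda=\sum_i\lambda_i$. Now $\lambda$ is the lowering operator of a tensor product of representations of $\mathfrak{sl}_2$, in which weight is degree minus $n/2$. Thus $\dim\ker\lambda$ is the number of irreducible summands, namely $\binom{n}{n/2}+\binom{n}{n/2+1}$. By (\ref{binom}),
\[ \|\Cone(a)\|=2\dim\ker\lambda^j\leq 2j\dim\ker\lambda\leq\ep2^n.\]

Define $V$ by the distinguished triangle
\[ V\longrightarrow K\oplus Q\xrightarrow{(a,\,-s')}\Sigma^{2j}K\longrightarrow\Sigma V,\]
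and let $v\co V\to Q$ be the second component of the first map. Then $\Cone(v)\cong\Cone(a)$. The morphism $(1,s)\co K\to K\oplus Q$ lifts to $V$, and the lift is split by the first component $V\to K$. So $V\cong K\oplus J$, where $J$ is the cone of the lift.
\end{proof}

\subsection{The second factor}

With $N$ as in Lemma \ref{lef}, put $M=2N+1$ and $P=[0,M]$. For $1\leq i\leq N$ define
\[ I_i=[2i-1,2i],\qquad Z_i=(I_i\times P)\cup(P\times I_i).\]
The intervals $I_i$ are disjoint. The crosses $Z_i$ are contractible, and no point lies in three of them.

Let $E$ be a second copy of $K_n$, and let $E_{\leq i}$ be its subcomplex of chains of degree at most $i$. Put $r=n-k$ and
\[ W_t=E/E_{\leq k+t}\qquad(0\leq t\leq r).\]
Thus $W_r=0$. The kernel $F_t$ of the projection $W_t\to W_{t+1}$ is a free module in a single degree, so (\ref{binom}) gives
\begin{equation}\label{small}
\|F_t\|\leq\ep2^n,\qquad\|E_{\leq k}\|\leq e^{-n/18}2^n\leq\ep2^n.
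\end{equation}

The next lemma is a version of the three-set cover mentioned in the introduction. It provides a map for which the cohomology of degree greater than $k$ is supported over each of the crosses.

\begin{lemma}\label{cross}
There are a model $X_0$ over $P\times P$ with underlying space $T^n$, and a subordinate PL map $u$, such that:
\begin{itemize}
\item[(i)] The spaces $X_0(\sigma)$ and the fibers of $u$ have total Betti number at most $16^n$.
\item[(ii)] For each $i$ there is a morphism $\phi_i\co\mc C(X_0)\to W_0\otimes\one_{Z_i}$ such that $\Gamma\phi_i$ is the projection $E\to W_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_0=(\R/2M\Z)^n$, divided into unit cubes, and let $|\theta|\in P$ denote the distance from $\theta\in\R/2M\Z$ to $0$. For $c=1,2$ let $u_c(\theta_1,\ldots,\theta_n)$ be the $c(k+1)$th largest of the numbers $|\theta_1|,\ldots,|\theta_n|$, and put $u=(u_1,u_2)$. For each cube $e$, the set $u_c(e)$ is either an integer or a unit interval with integer endpoints. Define
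\[ S(e)=S_1(e)\times S_2(e),\qquad S_c(e)=\left[\max_eu_c-1,\ \min_eu_c+1\right]\cap P.\]
This gives a model to which $u$ is subordinate.

Each space in (i) is the preimage under $u$ of a closed, possibly degenerate, rectangle. Subdivide the circle only at the points where $|\theta|$ equals an endpoint of a side of that rectangle. There are at most eight such points, and the preimage is a subcomplex of the resulting product cell structure. This proves (i).

For (ii), suppose that at least $k+1$ of the factors of a cube $e$ are edges on which $|\theta|$ has image $I_i$. On every other factor we have $|\theta|\geq 2i$ throughout or $|\theta|\leq 2i-1$ throughout. So, in decreasing order, the coordinates with image $I_i$ occupy a fixed block of at least $k+1$ consecutive positions among $1,\ldots,3k+2$. Such a block contains $k+1$ or $2k+2$. For the corresponding $c$ we have $u_c(e)=I_i$, whence $S_c(e)=I_i$ and $S(e)\subset Z_i$.

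Now collapse the complement of the open edge $(2i-1,2i)$ in each circle factor to a point. This is a cellular homotopy equivalence to the torus with $2^n$ cells, so it induces our identification $C_*(\tilde X_0;\Q)\to E$. By the preceding paragraph, each cube with $S(e)\not\subset Z_i$ is sent into the $k$-skeleton. Hence the composite $C_*(\tilde X_0;\Q)\to W_0$ vanishes on $C_*(\tilde X_0(\sigma);\Q)$ whenever $\sigma\not\subset Z_i$. Its restrictions to the stalks define $\phi_i$.
\end{proof}

\subsection{Removing the complementary summand}

The two lemmas give a small diagram whose global homology contains an unwanted summand $J\otimes W_0$. The classical way to remove such a summand is an Eilenberg swindle, or mapping telescope, as in \cite{Wa}. We lay a telescope out along a staircase in the plane. To make it finite, we taper it using the tower $W_0\to W_1\to\cdots\to W_r=0$.

\begin{prop}\label{algex}
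Let $n$ be sufficiently large and put $D=2n$. There are a two-dimensional grid $Y$, a model $X$ over $Y$ with underlying space $T^D$, a subordinate PL map $f_0$, and a $\Gamma$-equivalence $\mc C(X)\to\mc G$, such that:
\begin{itemize}
\item[(i)] $\|\mc G\|\leq 13\ep2^D$, and the stalks of $\mc G$ lie in degrees $[-3D,3D]$.
\item[(ii)] $\|\mc C(X)\|\leq 16^D$, and each fiber of $f_0$ has total Betti number at most $16^D$.
\end{itemize}
\end{prop}

\begin{proof}
Let $P_t=[tM,(t+1)M]$, so that $P_0=P$, and let $Y=[0,(r+1)M]^2$. Take $X=T^n\times X_0$, with the first factor triangulated in any way, and pull back the supports and the map $u$ from $X_0$. Then $\mc C(X)\cong K\otimes\mc C(X_0)$, and (ii) follows from Lemma \ref{cross}(i). Write $V=K\oplus J$, and let $\iota\co K\to V$ be the inclusion.

\smallskip\noindent\textbf{Step 1: Diagrams over intervals.} Apply Lemma \ref{correct} over $P$ to form
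\[ \mc F=\Big(\bigoplus_iQ_i\otimes\one_{I_i}\Big)^{v}.\]
Then $\Gamma\mc F=V$ and $\|\mc F\|\leq2\ep2^n$. Let $\mc F_t$ be the translate of $\mc F\otimes W_t$ to $P_t$. For $t<r$, Lemma \ref{basic}(iii) gives a morphism $K\otimes F_t\otimes\op_{P_t}\to\mc F_t$ that induces the inclusion $K\otimes F_t\to V\otimes W_t$. Let $\mc H_t$ be its cone. We have $\|\mc F_t\|\leq2\ep2^D$ and $\|\mc H_t\|\leq3\ep2^D$, and
\begin{equation}\label{gammas}
\Gamma\mc F_t=(K\otimes W_t)\oplus(J\otimes W_t),\qquad\Gamma\mc H_t\cong(K\otimes W_{t+1})\oplus(J\otimes W_t).
\end{equation}

\smallskip\noindent\textbf{Step 2: The staircase.} With the convention $P_{-1}=\varnothing$, define diagrams over $Y$ by
\[ \mc A_t=\one_{P_{t-1}\cup P_t}\boxtimes\mc F_t\quad(0\leq t\leq r),\qquad\mc B_t=\mc H_t\boxtimes\op_{P_t\cup P_{t+1}}\quad(0\leq t<r).\]
Note that $\mc A_r=0$. For $s\in\{t,t+1\}$, every morphism $w\co\Gamma\mc H_t\to\Gamma\mc F_s$ is induced by a morphism $\mc B_t\to\mc A_s$. Indeed, we have $P_t\subset P_{s-1}\cup P_s$ and $P_s\subset P_t\cup P_{t+1}$, so parts (ii) and (iii) of Lemma \ref{basic} provide morphisms
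\[ \mc H_t\boxtimes\op_{P_t\cup P_{t+1}}\longrightarrow\Gamma\mc F_s\otimes\left(\one_{P_{s-1}\cup P_s}\boxtimes\op_{P_t\cup P_{t+1}}\right)\longrightarrow\one_{P_{s-1}\cup P_s}\boxtimes\mc F_s\]
that induce $w$ and the identity, respectively.

For $s=t$ take $w$ to be the identity on $J\otimes W_t$ and zero on the other summand. For $s=t+1$ take $w$ to be the identity on $K\otimes W_{t+1}$ and zero on the other summand. Together these define $\psi\co\bigoplus_t\mc B_t\to\bigoplus_t\mc A_t$. By (\ref{gammas}), $\Gamma\psi$ is an isomorphism onto the sum of all the summands of $\bigoplus_t\Gamma\mc A_t$ other than $K\otimes W_0$.

\smallskip\noindent\textbf{Step 3: Enlarging the first step.} Over $P\times P$ put
\[ \mc Q=\bigoplus_iQ_i\otimes W_0\otimes\one_{Z_i},\qquad\mc A_0^+=\mc Q^{v\otimes1}.\]
Then $\Gamma\mc A_0^+=V\otimes W_0$ and $\|\mc A_0^+\|\leq3\ep2^D$. There are two morphisms to $\mc Q$. The first is the composite
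\[ \mc A_0\longrightarrow\bigoplus_iQ_i\otimes W_0\otimes\one_{P\times I_i}\longrightarrow\mc Q,\]
which induces $v\otimes1$. The second is the morphism $K\otimes\mc C(X_0)\to\mc Q$ whose $i$th component is $(v\iota)_i\otimes\phi_i$. It induces $v\iota\otimes\pi$, where $\pi\co E\to W_0$ is the projection. By Lemma \ref{correct}(ii) we obtain morphisms
\[ \mc A_0\to\mc A_0^+\quad\mbox{and}\quad\mc C(X)\to\mc A_0^+\]
that induce the identity and $\iota\otimes\pi$, respectively.

\smallskip\noindent\textbf{Step 4: Conclusion.} Compose $\psi$ with the first of these morphisms, and let $\mc G'$ be the cone of the resulting morphism
\[ \bigoplus_t\mc B_t\longrightarrow\mc A_0^+\oplus\bigoplus_{t\geq1}\mc A_t.\]
By Step 2 we have $\Gamma\mc G'\cong K\otimes W_0$, and the composite $\mc C(X)\to\mc A_0^+\to\mc G'$ induces $1\otimes\pi$. A real number lies in at most two of the $P_t$. So at any cell, at most two summands on each side have nonzero stalk, and $\|\mc G'\|\leq12\ep2^D$.

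Finally let $\mc G=(\mc G')^{1\otimes\pi}$, formed over $Y$. By Lemma \ref{correct} and (\ref{small}), we have $\|\mc G\|\leq13\ep2^D$, and there is a morphism $\mc C(X)\to\mc G$ inducing the identity of $K\otimes E$. Each stalk of $\mc G$ is obtained from complexes lying in degrees $[0,3n]$ by direct sums and a number of cones and unit shifts that is bounded independently of $n$. So it lies in degrees $[-3D,3D]$ once $n$ is large.
\end{proof}

\section{From diagrams to polyhedra}\label{polysect}

In this section $Y$ is any two-dimensional grid. A \textbf{half-open diagram of degree $p$} is one of the form $\Sigma^pR\otimes(\one_\sigma/\one_\tau)$, where $\tau$ is a proper face of a cell $\sigma$. For one parameter over a field, a diagram with trivial global homology is a direct sum of half-open bars. The following substitute is enough for our purposes.

\begin{lemma}\label{halfopen}
If $\Gamma\mc J=0$ and the stalks of $\mc J$ lie in degrees $[a,b]$, then $\mc J$ is an iterated extension of half-open diagrams with degrees in $[a-1,b+2]$.
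\end{lemma}

\begin{proof}
Let $\Phi\mc A$ denote the cone of $\eta\co\mc A\to\Gamma\mc A\otimes\one_Y$. By Lemma \ref{basic}(ii) and the $3\times3$ lemma, $\Phi$ takes the terms of a distinguished triangle to the terms of a distinguished triangle. So Lemma \ref{basic}(i) shows that $\Sigma\mc J\cong\Phi\mc J$ is an iterated extension of diagrams $\Sigma^pR\otimes(\one_Y/\one_\sigma)$ with $a\leq p\leq b+2$.

It remains to build $\one_Y/\one_\sigma$ from half-open diagrams of degrees $0$ and $1$. The grid $Y$ collapses cellularly onto $\sigma$. This filters $\one_Y/\one_\sigma$ with subquotients $\one_\rho/\one_H$, where $\rho$ is a cell and $H$ is its boundary with one open facet removed. If $\rho$ is an edge, this subquotient is half-open. If $\rho$ is a square, let $x$ be an endpoint of the path $H$. Then $\one_\rho/\one_H$ is the cone of $\one_H/\one_x\to\one_\rho/\one_x$. The target is half-open, and the source is an iterated extension of three half-open diagrams of degree $0$.
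\end{proof}

Half-open diagrams correspond to Whitehead's elementary expansions. Call a model $X$ that is homotopy equivalent to a torus \textbf{$c$-connected} if every $\tilde X(\sigma)$ is $c$-connected.

\begin{lemma}\label{attach}
Let $X$ be a $c$-connected model with $c\geq2$. Let $\mc J$ be an iterated extension of half-open diagrams with degrees in $[c,2c-1]$, and let $\xi\co\mc J\to\mc C(X)$ be any morphism. Then, after subdivision, $X$ is contained in a $c$-connected model $X'$ such that:
\begin{itemize}
\item[(i)] the inclusion is a homotopy equivalence that preserves supports, and the new cells have dimension at most $2c+1$;
\item[(ii)] $\mc C(X')\cong\Cone(\xi)$, compatibly with the morphisms from $\mc C(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\mc J'\to\mc J\to\mc J''\to\Sigma\mc J'$ is distinguished. By the octahedral axiom, $\Cone(\xi)$ is the cone of a morphism from $\mc J''$ to the cone of $\mc J'\to\mc C(X)$. So by induction it suffices to treat $\mc J=\Sigma^pR\otimes(\one_\sigma/\one_\tau)$.

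In this case (\ref{yoneda}) identifies $\xi$ with a class in $H_{p+1}(\tilde X(\tau),\tilde X(\sigma);\Q)$. For a $c$-connected space the rational Hurewicz map is an isomorphism in positive degrees up to $2c$ \cite{KK}. Since $p+1\leq2c$, the five lemma shows that a nonzero multiple of $\xi$ is represented by a lift of a simplicial map
\[ \gamma\co(B^{p+1},\partial B^{p+1})\to(X(\tau),X(\sigma))\]
from a triangulated ball. Passing to a nonzero multiple amounts to composing with an automorphism of $\mc J$, so it does not affect the cone.

Let $X'$ be the simplicial mapping cone of $\gamma\co B^{p+1}\to X$. Give support $\sigma$ to the new simplices in the mapping cone of $\gamma|_{\partial B^{p+1}}$, and give support $\tau$ to the other new simplices. This is a model, and (i) holds because the ball is contractible. Up to homotopy, we have attached a $(p+1)$-cell with support $\sigma$ along $\gamma|_{\partial B^{p+1}}$, and then a $(p+2)$-cell with support $\tau$ along the sphere formed by that cell and $\gamma$. This gives (ii). Since $p\geq c$, the new model is still $c$-connected.
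\end{proof}

The restriction on degrees in Lemma \ref{attach} can be met by multiplying by a large torus, because almost all of the homology of that torus lies near the middle degree.

\begin{prop}\label{realize}
Let $X$ be a model over $Y$ with underlying space $T^D$, and let $\mc C(X)\to\mc G$ be a $\Gamma$-equivalence. Suppose that the stalks of $\mc G$ lie in degrees $[-h,h]$, where $h\geq D$. Let $m\geq15h+25$ be a multiple of $5$. Then there is a model $X'$ of dimension $D+m$, containing $T^{D+m}=X\times T^m$ as a deformation retract, with
\[ \|\mc C(X')\|\leq2^m\|\mc G\|+2^me^{-m/50}\left(2^D+\|\mc C(X)\|\right).\]
If $f_0$ is subordinate to $X$, then its composite with the projection $X\times T^m\to X$ is subordinate to the submodel $X\times T^m$ of $X'$.
\end{prop}

\begin{proof}
Triangulate $T^m$ compatibly with its cell structure with $2^m$ cells, and let $B$ be the $(2m/5)$-skeleton of the latter. Make $X_1=X\times T^m$ into a model by giving $e\times e'$ the support $Y$ if $e'\subset B$, and the support $S(e)$ otherwise. Then
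\[ X_1(\sigma)=(X\times B)\cup(X(\sigma)\times T^m).\]
This contains the $(2m/5)$-skeleton of a cell structure on $T^{D+m}$. Hence $X_1$ is $c$-connected for $c=2m/5-h-1$.

Let $U_0,U_1,U_2$ be the subquotients of $K_m$ in degrees $[0,2m/5]$, $(2m/5,3m/5]$, and $(3m/5,m]$. By (\ref{binom}), both $U_0$ and $U_2$ have size at most $2^me^{-m/50}$. Computing with the coarse cell structure on $T^m$, we see that $\mc C(X_1)$ is isomorphic to a diagram $\mc D_2$ having a filtration $\mc D_0\subset\mc D_1\subset\mc D_2$ with
\[ \mc D_0\cong K_D\otimes U_0\otimes\one_Y,\qquad\mc D_1/\mc D_0=\mc C(X)\otimes U_1,\qquad\mc D_2/\mc D_1=\mc C(X)\otimes U_2.\]

Choose a distinguished triangle $\mc J\to\mc C(X)\otimes U_1\to\mc G\otimes U_1\to\Sigma\mc J$. Then $\Gamma\mc J=0$, so $\Hom(\mc J,\Sigma\mc D_0)=0$ by Lemma \ref{basic}(ii). Therefore $\mc J\to\mc D_1/\mc D_0$ lifts to $\mc D_1$. Let $\xi\co\mc J\to\mc D_2$ be the composite of a lift with the inclusion. By the octahedral axiom, $\Cone(\xi)$ is an iterated extension of one copy each of $\mc D_0$, $\mc G\otimes U_1$, and $\mc C(X)\otimes U_2$. So its size satisfies the stated bound.

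The stalks of $\mc J$ lie in degrees $[2m/5-h,\,3m/5+h]$. By Lemma \ref{halfopen}, $\mc J$ is an iterated extension of half-open diagrams with degrees in $[c,\,3m/5+h+2]$. The hypothesis on $m$ says precisely that $3m/5+h+2\leq2c-1$. Lemma \ref{attach} now gives $X'$ with $\mc C(X')\cong\Cone(\xi)$, and its new cells have dimension at most $2c+1\leq m$. The last assertion holds because the support of $e\times e'$ contains $S(e)$.
\end{proof}

\section{From polyhedra to tori}\label{torussect}

Betti numbers of fibers are not preserved when a map is composed with a homotopy equivalence, so a further argument is needed to pass from $\mathbb X'$ to a torus. We first thicken $\mathbb X'$ to the product of a torus and a cube. We then replace the cube by another torus, using a map whose interlevel persistence consists almost entirely of large closed and open cubes.

We use regular neighborhood theory and the PL $s$-cobordism theorem \cite{RS}. We also use the fact that any two PL embeddings of a compact $p$-dimensional polyhedron in $\R^L$ differ by a PL homeomorphism of $\R^L$ when $L\geq2p+2$ \cite{Gug}. In this section we work with cohomology and with sheaves of $\Q$-vector spaces. For $s\geq0$, let $\clip_s\co\R^\ell\to[-s,s]^\ell$ be the nearest point retraction.

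\subsection{Cubical bars}

For $a\in\R$, let $\mathsf B_a$ be the complex of sheaves on $\R^\ell$ given by $\Q_{[-a,a]^\ell}$ if $a\geq0$ and by $\Q_{(a,-a)^\ell}[\ell]$ if $a<0$. In particular $\mathsf B_0$ is the skyscraper at the origin. Convolution of sheaves satisfies
\begin{equation}\label{conv}
\mathsf B_a\star\mathsf B_{a'}\cong\mathsf B_{a+a'}\qquad(a,a'\in\R).
\end{equation}
For $\ell=1$ this is the identity behind the convolution distance of Kashiwara and Schapira \cite[Section 2]{KS}. The general case follows by taking external products.

\begin{lemma}\label{block}
Let $\ell\geq1$ and $L=4(\ell+1)^2$. There is a PL map $h_0\co T^L\to\R^\ell$ such that $Rh_{0*}\Q$ is an iterated extension of $2^L$ objects. Each of these is a shift of $\mathsf B_1$, $\mathsf B_{-1}$, or $\mathsf B_0$, and at most half of them are shifts of $\mathsf B_0$.
\end{lemma}

\begin{proof}
Put $p=\lfloor(L-\ell-1)/2\rfloor$ and $\beta=\sum_{i\leq p}\binom Li$. Let $B$ be the standard $p$-skeleton of $T^L$, so that $b(B)=\beta$. By (\ref{binom}),
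\begin{equation}\label{middle}
2^L-2\beta\leq(\ell+1)\,2^L/\sqrt L=2^{L-1}.
\end{equation}

Choose a PL immersion of the punctured $L$-torus in $\R^L$, as in Kirby's torus trick \cite{Ki}. Since $2p<L$, we can perturb the embedding of $B$ so that the immersion is injective on $B$, and hence on a small regular neighborhood $H$ of $B$. The polyhedron $B$ also embeds in $\R^{L-\ell}$, with some regular neighborhood $N$. The two embeddings of $B$ in $\R^L$ are equivalent, so $H\cong N\times[-1,1]^\ell$. Let $x\co H\to[-1,1]^\ell$ be the projection.

Define $h_0=x$ on $H$. On an exterior collar $\partial H\times[0,1]$ put $h_0(z,t)=\clip_{1-t}(x(z))$, and put $h_0=0$ beyond the collar. Let $H'=T^L\setminus\operatorname{int}H$. Then $Rh_{0*}\Q$ is an extension of $R(h_0|_{H'})_*\Q$ by
\[ R(h_0|_{\operatorname{int}H})_!\Q=H_c^*(\operatorname{int}N)\otimes\Q_{(-1,1)^\ell}.\]
By Poincar\'e duality, the latter is a sum of $\beta$ shifts of $\mathsf B_{-1}$.

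We next determine the fibers of $h_0|_{H'}$. Let $w\in[-1,1]^\ell$ be nonzero, and consider
\[ A=\{(x,t)\in[-1,1]^\ell\times[0,1]:\clip_{1-t}(x)=w\},\qquad A'=\{(x,t)\in A:|x|_\infty=1\}.\]
The fiber over $w$ is $(\partial N\times A)\cup(N\times A')$. If $|w|_\infty=1$, then $A=A'$ is a point. Otherwise $A$ is a box at height $t=1-|w|_\infty$ with a segment attached at one vertex, and $A'$ is the union of the facets of that box that contain the opposite vertex. In both cases $A$ and $A'$ are contractible. So the fiber deformation retracts to a copy of $N$, whose inclusion in $T^L$ is homotopic to that of $N\times\{0\}\subset H$. The fiber over $0$ consists of the region beyond the collar together with $\partial N\times\{0\}\times[0,1]$, and its inclusion in $H'$ is a homotopy equivalence.

It follows that restriction of global classes defines a morphism
\[ H^{\leq p}(T^L)\otimes\mathsf B_1\longrightarrow R(h_0|_{H'})_*\Q\]
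that is an isomorphism on stalk cohomology away from $0$ and is injective at $0$. Its source is a sum of $\beta$ shifts of $\mathsf B_1$, and its cone is a sum of $b(H')-\beta$ shifts of $\mathsf B_0$. Finally, $H^*(T^L,H')\to H^*(T^L)$ is Poincar\'e dual to the injection $H_*(B)\to H_*(T^L)$. So $b(H')=2^L-\beta$, and the lemma follows from (\ref{middle}).
\end{proof}

\begin{cor}\label{blocks}
For every $\mu\geq1$ there is a PL map $h\co T^{\mu L}\to\R^\ell$ such that $Rh_*\Q$ is an iterated extension of $2^{\mu L}$ shifts of objects $\mathsf B_a$. At most $2^{\mu L-\mu}$ of these have $a=0$, and all the others have $|a|\geq2$.
\end{cor}

\begin{proof}
Put $h(\theta_1,\ldots,\theta_\mu)=\sum_{i=1}^\mu2^ih_0(\theta_i)$. By the K\"unneth formula, $Rh_*\Q$ is the convolution of the complexes $R(2^ih_0)_*\Q$. By (\ref{conv}), it is an iterated extension of shifts of objects $\mathsf B_a$ with $a=\sum_i2^i\delta_i$ and $\delta_i\in\{0,\pm1\}$, one for each choice of a piece in every factor. Such a sum has $|a|\geq2$ unless every $\delta_i$ vanishes.
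\end{proof}

\subsection{Thickening a model}

\begin{prop}\label{totorus}
Let $X$ be a $D$-dimensional model over a two-dimensional grid $Y$, where $D\geq1$. Suppose that $X$ deformation retracts to a subcomplex $T^D$. Let $f_0\co T^D\to Y$ be a PL map subordinate to this submodel, whose fibers have total Betti number at most $b_0$. Put $L=4(D+6)^2$. Then for every $\mu\geq1$ there is a PL map $f\co T^{D+\mu L}\to Y$ with
\[ b(f^{-1}(y))\leq2^{\mu L}\left(9\|\mc C(X)\|+2^{-\mu}b_0\right)\qquad\mbox{for all }y\in Y.\]
\end{prop}

\begin{proof}
Let $g\co\mathbb X\to Y$ be the projection of the total space. The graph $\Theta$ of $f_0$ lies in $\mathbb X$, and its inclusion is a homotopy equivalence. Put $\ell=D+5$. Since $\dim\mathbb X\leq D+2$, we can embed $\mathbb X$ in $\R^{D+\ell}$. Let $W$ be a regular neighborhood of it.

A small regular neighborhood $W_0\subset\operatorname{int}W$ of $\Theta$ is PL homeomorphic to $T^D\times[-1,1]^\ell$, because the embedding of $\Theta$ is equivalent to a standard one. Both $\Theta$ and $\mathbb X$ have codimension at least three, so $W\setminus\operatorname{int}W_0$ is an $h$-cobordism with fundamental group $\Z^D$. The Whitehead group of $\Z^D$ vanishes \cite{BHS}, so this cobordism is a product. We may therefore identify $W$ with $T^D\times[-1,1]^\ell$, in such a way that $(x,f_0(x))\in\Theta$ corresponds to $(x,0)$.

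An elementary collapse gives a PL retraction whose fibers are points and arcs. Since $W$ collapses to $\mathbb X$, we obtain a PL retraction $\rho\co W\to\mathbb X$. Its fibers are $\Q$-acyclic by the Vietoris--Begle theorem. Define
\[ G\co T^D\times\R^\ell\to Y,\qquad G(x,w)=g(\rho(x,\clip_1w)).\]
Then $G(x,0)=f_0(x)$. With $h$ as in Corollary \ref{blocks}, we put
\[ f(x,\theta)=G(x,h(\theta)).\]

Fix $y\in Y$, let $Z=G^{-1}(y)$, and let $\pi\co Z\to\R^\ell$ be the projection. The fiber $f^{-1}(y)$ is the fiber product of $\pi$ and $h$. By proper base change,
\[ H^*(f^{-1}(y))\cong H_c^*(Z;\pi^{-1}Rh_*\Q).\]
So it is enough to show that $H_c^*(Z;\pi^{-1}\mathsf B_a)$ has dimension at most $b_0$ when $a=0$, and at most $9\|\mc C(X)\|$ when $|a|\geq2$.

\smallskip\noindent\textbf{Case} $a=0$. Here we obtain the cohomology of $f_0^{-1}(y)$.

\smallskip\noindent\textbf{Case} $a\geq2$. We obtain the cohomology of $Z\cap(T^D\times[-a,a]^\ell)$. The map $\rho\circ(1\times\clip_1)$ sends this compact set onto $g^{-1}(y)$ with acyclic fibers. So the dimension is $b(g^{-1}(y))\leq\|\mc C(X)\|$.

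\smallskip\noindent\textbf{Case} $a\leq-2$. Let $O=T^D\times(a,-a)^\ell$. Up to a shift we obtain $H^*_c(Z\cap O)$, which by duality in the oriented manifold $O$ has the same dimension as $H_*(O,O\setminus Z)$. The straight-line homotopy from $w$ to $\clip_1w$ does not change the value of $G$. So the pair $(O,O\setminus Z)$ deformation retracts to $(W,W\setminus Z)$. By the Vietoris--Begle theorem applied to $\rho$, this pair has the rational homology of $(\mathbb X,\mathbb X\setminus g^{-1}(y))$.

Let $U$ be the union of the interiors of those cells of $Y$ that contain $y$. There are at most nine such cells. Radial projection from $y$ deformation retracts $Y\setminus\{y\}$ to $Y\setminus U$, and no point leaves a closed cell that contains it. Since supports are subcomplexes, this deformation lifts to $\mathbb X\subset X\times Y$. We may therefore use the pair $(\mathbb X,g^{-1}(Y\setminus U))$ instead. Its cellular chain complex has a filtration whose subquotients are shifts of the complexes $C_*(X(\sigma))$, one for each cell $\sigma$ containing $y$. So the dimension is at most $9\|\mc C(X)\|$.
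\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\equiv2\pmod 6$ be large, put $D=2n$, and let $\ep=O(n^{-1/2}\log n)$ be as in Section \ref{algsect}. Take $X$, $f_0$, and $\mc G$ from Proposition \ref{algex}. Apply Proposition \ref{realize} with $h=3D$ and $m=200D$, and put $D'=201D$. We obtain a $D'$-dimensional model $X'$ that deformation retracts to $T^{D'}$, with
\[ \|\mc C(X')\|\leq2^{D'}\left(13\ep+e^{-4D}(1+8^D)\right)\leq14\ep\,2^{D'}.\]
The composite of $f_0$ with the projection $T^{D'}\to T^D$ is subordinate, and its fibers have total Betti number at most $b_0=16^D2^m=8^D2^{D'}$.

Now apply Proposition \ref{totorus} to $X'$ with $\mu=4D$, so that $2^{-\mu}b_0\leq\ep2^{D'}$. With
\[ d_n=D'+16D(D'+6)^2,\]
we obtain a PL map $T^{d_n}\to\R^2$ whose fibers have total Betti number at most $127\ep\,2^{d_n}$.

Given a large $d$, choose the largest $n\equiv2\pmod6$ with $d_n\leq d$, and compose this map with a coordinate projection $T^d\to T^{d_n}$. The fibers of the composite have total Betti number at most $127\ep\,2^d$. Since $d_n$ is a cubic polynomial in $n$, the number $n$ is comparable to $d^{1/3}$, and so $\ep=O(d^{-1/6}\log d)$. The finitely many remaining values of $d$ are handled by constant maps, after increasing $C$.
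\end{proof}

\end{document}
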